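\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Zeros of a polynomial: an elementary proof]{Maps preserving zeros of a polynomial:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Math. Subj. Class.} 15A86, 16R10, 17B40.}

\begin{abstract}
Let $F$ be a field of characteristic $0$ and let $f$ be a multilinear polynomial of degree $d$, where $2\le d<2n$. For $n\ne 2,4$, Alaminos, Bre\v sar, \v Spenko and Villena described the bijective linear maps on $M_n(F)$ that preserve scalar matrices and zeros of $f$. Their proof rests on a classification of algebraic groups. We give a short proof by computing with matrix units. It needs only textbook facts about $\mathfrak{sl}_n$, and it also covers $n=4$.
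\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field, let $M_n=M_n(F)$, and let $f=f(x_1,\ldots,x_d)$ be a multilinear polynomial of degree $d$, that is, a nonzero linear combination of the noncommutative monomials $x_{\sigma(1)}\cdots x_{\sigma(d)}$, $\sigma\in S_d$. A tuple $(a_1,\ldots,a_d)$ of matrices with $f(a_1,\ldots,a_d)=0$ is a {\em zero} of $f$. A linear map $\phi:M_n\to M_n$ {\em preserves zeros of $f$} if $(\phi(a_1),\ldots,\phi(a_d))$ is a zero whenever $(a_1,\ldots,a_d)$ is. One expects a bijective map with this property to have the {\em standard form}
\begin{equation}\label{std}
\phi(x)=\alpha axa^{-1}+\mu(x)1\quad\mbox{or}\quad \phi(x)=\alpha ax'a^{-1}+\mu(x)1.
\end{equation}
Here $x'$ is the transpose of $x$, $\alpha\in F^*$, $a\in GL(n,F)$, and $\mu$ is a linear functional with $\mu(1)\ne-\alpha$.

The study of the case $f=x_1x_2-x_2x_1$ goes back to Watkins \cite{W}. The question for an arbitrary polynomial is due to Chebotar, Fong and Lee \cite{CFL}, and Guterman and Kuzma \cite{GK} treated several large classes of polynomials. Alaminos, Bre\v sar, \v Spenko and Villena \cite[Theorem 2.2]{ABSV} then obtained \eqref{std} for every $f$ with $2\le d<2n$, assuming that char$(F)=0$, $\phi(1)\in F\cdot 1$ and $n\ne2,4$. They apply the Platonov--\DJ okovi\'c classification \cite{PD} of the connected algebraic groups between $PGL(n)$ and $SL(n^2)$, and eliminate the unwanted groups from the list. The classification is the hard part of that proof. It is also the reason for excluding $n=4$, a restriction which they suggested might be unnecessary.

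Our purpose is to prove their theorem, for all $n\ge 3$, without any classification and without algebraic groups. We attach to $f$ a Lie algebra $\g$ of linear maps on $M_n$, which contains the inner derivations and is normalized by $\phi$. Evaluating $f$ at matrix units shows that the only nonzero weights of $\g$ are the roots of $\mathfrak{sl}_n$. It follows quickly that, modulo scalar matrices, $\phi$ normalizes the inner derivations, and so is a multiple of an automorphism of $\mathfrak{sl}_n$.

Several ingredients come from earlier work. Finding preservers through a normalizer is an established method; see \cite{PD,Gur}. The idea of turning the classical staircase of matrix units into a zero of $f$ is taken from \cite{ABSV}, and our treatment of $n=3$ is an infinitesimal counterpart of the exclusion of $SO(n^2-1)$ there. The space $Z$ below is the common kernel of the multilinear functionals studied in \cite{BBFI}. No result of these papers is used in the proof.

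\section{The matrix algebra case}

We first collect some standard facts and introduce $\g$. Lemmas \ref{long} and \ref{root} describe its elements of nonzero weight, and Theorem \ref{main} is deduced from them. Throughout, char$(F)=0$, $n\ge3$ and $2\le d<2n$. After renumbering the indeterminates we may assume that $x_1x_2\cdots x_d$ occurs in $f$.

\subsection{Remarks on matrix units}

Call $a,b\in M_n$ {\em orthogonal} if $ab=ba=0$. If one entry of a $d$-tuple is orthogonal to all the others, the tuple is a zero of $f$. By a {\em staircase} we mean a subsequence $(s_1,\ldots,s_d)$ of the $2n-1$ matrix units
\begin{equation}\label{stair}
e_{11},\ e_{12},\ e_{22},\ e_{23},\ e_{33},\ \ldots,\ e_{n-1,n},\ e_{nn}
\end{equation}
such that $s_1\cdots s_d\ne0$. In a nonzero product of these units the indices never decrease, so the product of the $s_k$ in any other order is $0$. Hence {\em a staircase is not a zero of $f$}.

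Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\mathbb Z^n$, and grade $M_n$ by giving $e_{ij}$ the {\em weight} $\eps_i-\eps_j$. A linear map on $M_n$ has weight $\omega$ if it raises weights by $\omega$. Weights add under composition, and the map $\ad e_{ij}:x\mapsto[e_{ij},x]$ has weight $\eps_i-\eps_j$. The map that sends $e_{ij}$ to $e_{pq}$ and kills all other matrix units has weight
\begin{equation}\label{wt}
\eps_p+\eps_j-\eps_q-\eps_i .
\end{equation}
We call this weight {\em long} if nothing cancels, that is, if $\{p,j\}\cap\{q,i\}=\emptyset$. Otherwise it is $0$ or a {\em root} $\eps_k-\eps_l$, $k\ne l$. A map of long weight \eqref{wt} kills all matrix units except possibly $e_{ij}$, $e_{ip}$, $e_{qj}$, $e_{qp}$.

\subsection{Remarks on $\mathfrak{sl}_n$}

Let $L=\mathfrak{sl}_n(F)$ be the Lie algebra of trace zero matrices. It is simple, and it is generated by the $e_{ij}$ with $i\ne j$. Let $\pi(x)=x-\frac1n\tr(x)1$ be the projection onto $L$. For a linear map $T$ on $M_n$ with $T(1)\in F\cdot1$ we put $\ov T=\pi T|_L$. Then $\ov{ST}=\ov S\,\ov T$. We keep the notation $\ad a$ for the restriction of $\ad a$ to $L$.

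\begin{lemma}\label{schur}
Let $T:L\to L$ be linear.
\begin{enumerate}
\item[(a)] If $T$ commutes with $\ad e_{ij}$ for all $i<j$ and $Te_{n1}=0$, then $T=0$.
\item[(b)] If $T$ commutes with $\ad x$ for all $x\in L$, then $T$ is scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $T$ is invariant under $\ad e_{ij}$, $i<j$. So it contains $e_{i1}=[e_{in},e_{n1}]$ for $1<i<n$, then $[e_{1j},e_{i1}]=\delta_{ij}e_{11}-e_{ij}$ for $i,j>1$, and then $[e_{1j},e_{11}-e_{jj}]=-2e_{1j}$ for $j>1$. Together with $e_{n1}$ these span $L$.

(b) As $T$ commutes with every $\ad e_{kk}$, it preserves weights, and so $Te_{n1}=\alpha e_{n1}$ for some $\alpha\in F$. Apply (a) to $T-\alpha\,{\rm id}$.
\end{proof}

The one theorem that we quote is the following \cite[Chapter IX, Theorem 5]{J}.

\begin{theorem}\label{aut}
Every automorphism $\theta$ of $L$ has the form $\theta(x)=axa^{-1}$ or $\theta(x)=-ax'a^{-1}$ with $a\in GL(n,F)$.
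\end{theorem}

In \cite{J} the field is algebraically closed, but the general case follows at once. The condition $\theta(x)a=ax$ (or $\theta(x)a=-ax'$) for all $x\in L$ is a linear system for $a$ over $F$. It has an invertible solution over the algebraic closure, and hence over the infinite field $F$.

\subsection{The Lie algebra of a polynomial}

Let $Z\subseteq M_n^{\otimes d}$ be the span of all $a_1\otimes\cdots\otimes a_d$ such that $f(a_1,\ldots,a_d)=0$. For a linear map $D$ on $M_n$, define $\widehat D$ on $M_n^{\otimes d}$ by
$$
\widehat D(a_1\otimes\cdots\otimes a_d)=\sum_{k=1}^d a_1\otimes\cdots\otimes Da_k\otimes\cdots\otimes a_d,
$$
and set
$$
\g=\{D\mid D(1)=0,\ \widehat D(Z)\subseteq Z\}.
$$
This is a Lie algebra, because $D\mapsto\widehat D$ is linear and preserves commutators. The linear map $a_1\otimes\cdots\otimes a_d\mapsto f(a_1,\ldots,a_d)$ vanishes on $Z$, so every $D\in\g$ satisfies
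\begin{equation}\label{test}
f(a_1,\ldots,a_d)=0\ \Longrightarrow\ \sum_{k=1}^d f(a_1,\ldots,Da_k,\ldots,a_d)=0.
\end{equation}

\begin{lemma}\label{basic}
If $\phi$ is a bijective linear map that preserves zeros of $f$ and $\phi(1)\in F\cdot1$, then $\phi\g\phi^{-1}=\g$. Moreover, $\ad a\in\g$ for every $a\in M_n$.
\end{lemma}

\begin{proof}
The injective map $\phi^{\otimes d}$ sends the finite dimensional space $Z$ into itself, hence onto itself. It conjugates $\widehat D$ to $\widehat{\phi D\phi^{-1}}$, and the first claim follows.

For $i\ne j$ and $t\in F$, the automorphism $\sigma_t(x)=(1+te_{ij})x(1-te_{ij})$ preserves zeros of $f$. Thus for $z\in Z$ the polynomial $t\mapsto\sigma_t^{\otimes d}(z)$ takes its values in $Z$, and so its coefficients lie in $Z$. The coefficient of $t$ is $\widehat{\ad e_{ij}}(z)$. Hence $\ad e_{ij}\in\g$. This suffices, since these $e_{ij}$ generate $L$ and $\ad 1=0$.
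\end{proof}

We note two consequences. First, $\g$ is invariant under the automorphisms of $M_n$ given by permutation matrices, so we may permute the indices $1,\ldots,n$ freely. Second, $\g$ is invariant under each operator $D\mapsto[\ad e_{kk},D]$, which multiplies a map of weight $\omega$ by the $k$th coordinate of $\omega$. Therefore {\em $\g$ is the sum of its weight spaces}.

\subsection{Long weights}

This is the only place where we evaluate $f$.

\begin{lemma}\label{long}
If $D\in\g$ has long weight, then $D=0$.
\end{lemma}

\begin{proof}
Suppose that $D\ne0$.

\smallskip
{\em The case $n\ge4$.} After scaling, $De_{ij}=e_{pq}$ with $\{p,j\}\cap\{q,i\}=\emptyset$. If $p=j$, choose $r\notin\{i,j,q\}$ and replace $D$ by $[\ad e_{rj},D]$, which sends $e_{ij}$ to $e_{rq}$. So we may assume that $p\ne j$. If now $q=i$, choose $r\notin\{i,j,p\}$ and replace $D$ by $[D,\ad e_{ir}]$, which sends $e_{ij}$ to $e_{pr}$. We may thus take $i,j,p,q$ distinct, say $De_{43}=e_{12}$. Then $D$ kills all matrix units other than $e_{43},e_{41},e_{23},e_{21}$, and $De_{23}\in Fe_{14}$.

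Take the staircase formed by the first $d$ terms of \eqref{stair}, and replace $e_{12}$ by $e_{43}$. The resulting $d$-tuple
$$
(e_{11},\ e_{43},\ e_{22},\ e_{23},\ e_{33},\ \ldots)
$$
is a zero of $f$, as $e_{11}$ is orthogonal to the other entries. In the sum in \eqref{test}, only the terms $k=2$ and (if $d\ge4$) $k=4$ can be nonzero. The term $k=4$ is a multiple of $f(e_{11},e_{43},e_{22},e_{14},e_{33},\ldots)$, which is $0$ because $e_{22}$ is orthogonal to the other entries. The term $k=2$ is the value of $f$ at the staircase, which is not $0$. This is a contradiction.

\smallskip
{\em The case $n=3$.} Take a staircase consisting of $e_{12}$, $e_{23}$ and $d-2$ diagonal units. Replacing $e_{12}$ by $u\in\{e_{21},e_{13}\}$ gives a zero of $f$, since $uhe_{23}=e_{23}hu=0$ for all diagonal $h$. So \eqref{test} shows:
\begin{itemize}
\item[$(*)$] no element of $\g$ kills $e_{11},e_{22},e_{33},e_{23}$ and sends $e_{21}$ or $e_{13}$ to a nonzero multiple of $e_{12}$.
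\end{itemize}
This excludes the weight $2\eps_1-2\eps_2$, and hence every weight $2\eps_i-2\eps_j$, $i\ne j$. We may therefore assume that $D$ has weight $\pm(\eps_1+\eps_2-2\eps_3)$. Then $[\ad e_{12},D]$ has a weight just excluded, so $D$ commutes with $\ad e_{12}$. Write $a\wedge b$ for the map $x\mapsto\tr(bx)a-\tr(ax)b$. For the sign $+$ we have $De_{31}=\gamma e_{23}$ with $\gamma\in F$, hence $De_{32}=-D[e_{12},e_{31}]=-\gamma e_{13}$, and so $D=\gamma\,e_{23}\wedge e_{13}$. For the sign $-$ we have $De_{23}=\gamma e_{31}$, hence $De_{13}=D[e_{12},e_{23}]=-\gamma e_{32}$, and so $D=\gamma\,e_{31}\wedge e_{32}$.

Thus $\g$ contains all the maps $e_{ik}\wedge e_{jk}$ or all the maps $e_{ki}\wedge e_{kj}$, where $\{i,j,k\}=\{1,2,3\}$. If $E$ is skew for the form $\tr(xy)$, as are all wedges and inner derivations, then $[E,a\wedge b]=Ea\wedge b+a\wedge Eb$. In particular,
$$
[e_{13}\wedge e_{23},\,e_{12}\wedge e_{32}]=e_{12}\wedge e_{13},\qquad
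[e_{31}\wedge e_{32},\,e_{21}\wedge e_{23}]=e_{21}\wedge e_{31},
$$
so $\g$ contains both families. It therefore contains
\begin{align*}
[\ad e_{21},\,e_{12}\wedge e_{32}]&=e_{31}\wedge e_{12}+e_{32}\wedge(e_{11}-e_{22}),\\
\ad e_{32}&=e_{31}\wedge e_{12}+e_{32}\wedge(e_{22}-e_{33}),\\
[\ad e_{13},\,e_{31}\wedge e_{32}]&=e_{31}\wedge e_{12}+e_{32}\wedge(e_{33}-e_{11}).
\end{align*}
Their sum $3\,e_{31}\wedge e_{12}$ kills $e_{11},e_{22},e_{33},e_{23}$ and sends $e_{13}$ to $-3e_{12}$, contrary to $(*)$.
\end{proof}

\subsection{Root weights}

Put $\s=\{\ad x\mid x\in L\}$, a Lie algebra of maps on $L$ which is isomorphic to $L$.

\begin{lemma}\label{root}
If the weight of $D\in\g$ is a root, then $\ov D\in\s$.
\end{lemma}

\begin{proof}
We may assume that the weight is $\eps_1-\eps_n$. For $i<j$ the map $[\ad e_{ij},D]$ has long weight, so $D$ commutes with $\ad e_{ij}$ by Lemma \ref{long}. The matrix $De_{n1}$ is diagonal. Like $e_{n1}$, it commutes with $e_{ij}$ for $1<i<j<n$, so it lies in the span of $e_{11}$, $e_{nn}$ and $1$. Subtracting a multiple of $\ad e_{1n}$ from $D$, we may assume that $\ov De_{n1}=\gamma\pi(e_{11})$ with $\gamma\in F$. We will show that now $\ov D=0$.

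Define $E_k:L\to L$ by $E_kx=\pi(e_{1k}x)$. Since $e_{1n}$ commutes with $e_{ij}$ for $i<j$, the map $E_n$ commutes with these $\ad e_{ij}$. Also $E_ne_{n1}=\pi(e_{11})$. Hence $\ov D=\gamma E_n$ by Lemma \ref{schur}\,(a). Interchanging the indices $2$ and $n$ gives $D_2\in\g$ of weight $\eps_1-\eps_2$ with $\ov{D_2}=\gamma E_2$. The weight of $[D_2,D]$ is long, so $\gamma^2[E_2,E_n]=0$. However,
$$
E_nE_2e_{n1}=0,\qquad E_2E_ne_{n1}=\pi\bigl(e_{12}(e_{11}-\tfrac1n1)\bigr)=-\tfrac1ne_{12}.
$$
Thus $\gamma=0$.
\end{proof}

\subsection{Main theorem}

The conditions $2\le d<2n$ and $n\ne2$ force $n\ge3$. So the next statement is \cite[Theorem 2.2]{ABSV} with the hypothesis $n\ne4$ removed.

\begin{theorem}\label{main}
Suppose that {\rm char}$(F)=0$, that $n\ge3$, and that $f$ is a multilinear polynomial over $F$ of degree $d$ with $2\le d<2n$. Then every bijective linear map $\phi$ on $M_n(F)$ which preserves zeros of $f$ and sends $1$ into $F\cdot1$ has the standard form \eqref{std}.
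\end{theorem}

\begin{proof}
By Lemma \ref{basic}, the Lie algebra $\ov\g=\{\ov D\mid D\in\g\}$ contains $\s$ and is normalized by the invertible map $\ov\phi$. We claim that $\s$ is an ideal of $\ov\g$. If $D\in\g$ has nonzero weight, then $\ov D\in\s$ by Lemmas \ref{long} and \ref{root}. If $D$ has weight $0$, then Lemma \ref{root} gives $[\ov D,\ad e_{ij}]\in\s$ for all $i\ne j$, and these $\ad e_{ij}$ generate $\s$. In both cases $[\ov D,\s]\subseteq\s$, which proves the claim.

Hence $\s_1=\ov\phi\,\s\,\ov\phi^{\,-1}$ is an ideal of $\ov\g$ too. It does not consist of scalars, so Lemma \ref{schur}\,(b) yields $0\ne[\s,\s_1]\subseteq\s\cap\s_1$. Both ideals are simple, and therefore $\s_1=\s$. There is thus an automorphism $\theta$ of $L$ such that
$$
\ov\phi\,(\ad x)\,\ov\phi^{\,-1}=\ad\theta(x)=\theta\,(\ad x)\,\theta^{-1}\qquad(x\in L).
$$
By Lemma \ref{schur}\,(b), $\theta^{-1}\ov\phi$ is a nonzero scalar. Theorem \ref{aut} now provides $\alpha\in F^*$ and $a\in GL(n,F)$ such that one of the linear maps
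$$
x\mapsto\phi(x)-\alpha axa^{-1},\qquad x\mapsto\phi(x)-\alpha ax'a^{-1}
$$
sends $L$ into $F\cdot1$. It also sends $1$ into $F\cdot1$, so it equals $x\mapsto\mu(x)1$ for a linear functional $\mu$. Finally, $\mu(1)\ne-\alpha$ because $\phi(1)\ne0$.
\end{proof}

\subsection{The remaining assumptions}

The case $n=2$ has to be left out. Two $2\times2$ matrices commute exactly when they are linearly dependent modulo $F\cdot1$, so every bijective linear map fixing $1$ preserves zeros of $x_1x_2-x_2x_1$. We have not removed the assumption $\phi(1)\in F\cdot1$. It is automatic if $f$ vanishes whenever one of its arguments is $1$, by \cite[Lemma 2.3]{ABSV}. That lemma allows $n=4$, so Theorem \ref{main} extends \cite[Corollary 2.4]{ABSV} to this case as well.

\begin{thebibliography}{9}

\bibitem{ABSV} J. Alaminos, M. Bre\v sar, \v S. \v Spenko, A.\,R. Villena, Maps preserving zeros of a polynomial, {\em Linear Algebra Appl.} {\bf 436} (2012), 2504--2512; arXiv:1204.5215.

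\bibitem{BBFI} \v Z. Bajuk, M. Bre\v sar, P. Fagundes, A. Ioppolo, $f$-zpd algebras and a multilinear Nullstellensatz, arXiv:2310.15038.

\bibitem{CFL} M.\,A. Chebotar, Y. Fong, P.-H. Lee, On maps preserving zeros of the polynomial $xy-yx^*$, {\em Linear Algebra Appl.} {\bf 408} (2005), 230--243.

\bibitem{Gur} R.\,M. Guralnick, Invertible preservers and algebraic groups II: preservers of similarity invariants and overgroups of $PSL_n(\mathbb F)$, {\em Linear Multilinear Algebra} {\bf 43} (1997), 221--255.

\bibitem{GK} A.\,E. Guterman, B. Kuzma, Preserving zeros of a polynomial, {\em Comm. Algebra} {\bf 37} (2009), 4038--4064; arXiv:0706.2081.

\bibitem{J} N. Jacobson, {\em Lie Algebras}, Interscience, New York, 1962.

\bibitem{PD} V.\,P. Platonov, D.\,\v Z. \DJ okovi\'c, Linear preserver problems and algebraic groups, {\em Math. Ann.} {\bf 303} (1995), 165--184.

\bibitem{W} W. Watkins, Linear maps that preserve commuting pairs of matrices, {\em Linear Algebra Appl.} {\bf 14} (1976), 29--35.

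\end{thebibliography}

\end{document}
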